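\documentclass[12pt]{article}

\usepackage{amssymb, amsmath, amsthm, enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{observation}[theorem]{Observation}

\newcommand\Z{\mathbb{Z}}

\begin{document}

\title{{\bf A short proof of Bouchet's conjecture for cyclically 5-edge-connected, cubic signed graphs}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\begin{abstract}
Nurse recently proved Bouchet's 1983 six-flow conjecture for signed graphs that are cubic and cyclically five-edge-connected. We give a short proof that rests only on Menger's theorem and Tutte's perfect matching theorem, and assumes no earlier result on nowhere-zero flows.
\end{abstract}

\section{Introduction}

On a non-orientable surface, the duality between colourings and flows leads to flows on signed graphs. Bouchet introduced these flows in 1983, and proposed the following counterpart of Tutte's 5-flow conjecture \cite{Tutte54}.

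\begin{conjecture}[Bouchet \cite{Bouchet}]\label{bcon}
If a signed graph is flow-admissible, then it has a nowhere-zero 6-flow.
\end{conjecture}

Bouchet obtained a nowhere-zero 216-flow. The bound was lowered to 30 by Z\'yka \cite{Zyka}, to 12 by DeVos \cite{DeVos}, and to 11 by DeVos, Li, Lu, Luo, Zhang, and Zhang \cite{DLLLZZ}. In 2026, Han, Li, Luo, and Zhou reached 9 \cite{HLLZ}, and then Echeverr\'ia and Henderschedt reached 8 \cite{EH}.

There is a parallel line of work for well-connected graphs. In 2005, Xu and Zhang settled the 6-edge-connected case of Conjecture \ref{bcon} \cite{XZ}. In 2011, Raspaud and Zhu settled the 4-edge-connected case, where a 4-flow suffices \cite{RZ}. DeVos, Nurse, and \v{S}\'amal found 8-flows in the cyclically 5-edge-connected, cubic case in 2023 \cite{DNS1}, and later in the 3-edge-connected case \cite{DNS2}. In January 2026, Nurse proved the theorem below, and the purpose of this paper is to give it a simpler proof.

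Recall that \emph{cubic} means that all degrees are three, and \emph{cyclically 5-edge-connected} means that no edge-cut of size at most four has a cycle on each side.

\begin{theorem}[Nurse \cite{Nurse}]\label{main}
Let $G$ be a cubic signed graph that is cyclically 5-edge-connected and flow-admissible. Then $G$ has a nowhere-zero 6-flow.
\end{theorem}

Like Nurse, we take a nowhere-zero $\Z_6$-flow that satisfies a parity condition, and convert it to an integer flow with a perfect matching. (Xu and Zhang \cite{XZ} converted $\Z_3$-flows in this way.) We simplify both steps.

The conversion in \cite{Nurse} sorts the vertices into types, and then reverses and contracts edges in an induction. We observe instead that, after switching, the $\Z_6$-flow is an edge-weighting of a subdivision of $G$ with weight 6 at every vertex. Any perfect matching of this subdivision gives the 6-flow directly. The same subdivision is used in \cite{EH}, with Tutte's $f$-factor theorem, to produce 8-flows.

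The $\Z_6$-flow itself is obtained in \cite{Nurse}, as in \cite{EH, HLLZ}, from Theorem 1.3 of \cite{DLLLZZ}. That theorem holds for all flow-admissible signed graphs, but its proof is a long induction. It calls on Seymour's 6-flow theorem, the Watkins--Mesner theorem, and a characterization of signed graphs without two edge-disjoint negative cycles. We replace it with a direct construction. The framework is Seymour's list of cycles \cite{Seymour}, in the signed form found in \cite{DeVos, DLLLZZ, DNS1}. The parity is corrected with a longest ear, a device taken from the ``good theta-pairs'' of \cite[Section 4]{DNS2}. What we add is a quick way to find such an ear whenever there are three disjoint negative cycles, and a direct argument when there are fewer. All borrowed steps are proved here.

Section \ref{S2} fixes terminology and states the two classical theorems that we use. Section \ref{S3} gives the conversion, then the construction, and then deduces Theorem \ref{main}.

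\section{Basics}\label{S2}

\subsubsection*{Signed graphs}

Graphs are finite, and undefined terms follow \cite{BM}. In a \emph{signed graph}, each edge is either \emph{positive} or \emph{negative}. A cycle is \emph{negative} if it has an odd number of negative edges, and \emph{positive} otherwise. A signed graph with no negative cycle is \emph{balanced}.

We regard each edge as two half-edges, and record on a half-edge the amount that leaves its vertex along it. Thus, to give an edge a value in an abelian group $A$ is to give its two halves \emph{opposite} values if the edge is positive, and \emph{equal} values if it is negative. The \emph{boundary} at a vertex is the sum of the values of its half-edges. An \emph{$A$-flow} gives every edge a value so that all boundaries are zero. (Negating the values of the inward half-edges of an orientation recovers the usual definition.) A flow is \emph{nowhere-zero} if no value is zero, and a \emph{$k$-flow} is a $\Z$-flow with all absolute values less than $k$. A signed graph is \emph{flow-admissible} if it has a nowhere-zero $\Z$-flow.

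\emph{Switching} at a vertex $v$ changes the sign of each non-loop edge at $v$, and negates the values on the half-edges at $v$. It preserves flows and the signs of cycles, so we may switch freely. Any balanced subgraph can be made all-positive by switching.

Call a $\Z_6$-flow \emph{even} if the number of negative edges with an odd value is even; this is the parity condition of \cite{DLLLZZ}. Every vertex meets an even number of odd-valued half-edges, so switching preserves this property.

\subsubsection*{Connectivity and matchings}

For the rest of the paper, $G$ is a cyclically 5-edge-connected, cubic signed graph.

\begin{observation}\label{3ec}
$G$ is 3-edge-connected, and so has no loops.
\end{observation}

\begin{proof}
A cut with at most four edges has a side that induces a forest. A component of this forest with $k$ vertices sends $3k-2(k-1)\ge 3$ edges across the cut.
\end{proof}

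For a subgraph $J$, the notation $G-J$ means that the vertices of $J$ are deleted. An \emph{ear} of $J$ is a nontrivial path that has exactly its two ends in common with $J$. A \emph{piece} of a graph is a component of what remains when all bridges are deleted. Pieces are induced subgraphs, and contracting them leaves a forest. In a subgraph of $G$ every cut-vertex meets a bridge, so every piece is a single vertex or is 2-connected.

We use the usual forms of Menger's theorem (see \cite{BM}), including the following one. It comes from the augmenting path proof: an augmenting path stops when it reaches $T$, so it never frees an edge that enters $T$. An \emph{$S$--$T$ path} meets $S$ only in its first vertex and $T$ only in its last.

\begin{theorem}[Menger]\label{menger}
Let $S,T$ be disjoint vertex sets of a graph, and suppose that every edge-cut separating them has at least $k$ edges. Given at most $k$ edge-disjoint $S$--$T$ paths, there are $k$ edge-disjoint $S$--$T$ paths whose last edges include the last edges of the given paths.
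\end{theorem}

\begin{theorem}[Tutte \cite{Tutte47}]\label{tutte}
A graph $H$ has a perfect matching if, for every $U\subseteq V(H)$, at most $|U|$ components of $H-U$ have odd order.
\end{theorem}

\section{Proof of main result}\label{S3}

Lemma \ref{convert} converts an even $\Z_6$-flow to a 6-flow. For a reader who grants Theorem 1.3 of \cite{DLLLZZ}, as \cite{Nurse} does, this lemma is the whole proof. The remaining lemmas construct the even $\Z_6$-flow from scratch.

\begin{lemma}\label{convert}
If $G$ has an even nowhere-zero $\Z_6$-flow, then $G$ has a nowhere-zero 6-flow.
\end{lemma}

\begin{proof}
Represent the value of each half-edge by an integer in $\{1,\dots,5\}$. The three integers at a vertex sum to 6 or 12. Switching replaces each of these integers $a$ by $6-a$, so we may assume that every sum is 6.

Form $H$ by subdividing each positive edge once. An edge of $H$ is either a negative edge of $G$ or half of a positive edge, so it carries a single integer, which we call its \emph{weight}. The weights at each vertex of $H$, old or new, sum to~6. Suppose that $H$ has a perfect matching, and subtract 6 from the weight of each edge in it. All weights then lie in $\{\pm1,\dots,\pm5\}$ and sum to zero at every vertex. At the new vertices, this says that the halves of each positive edge have opposite values. So we have a nowhere-zero 6-flow of $G$, and it remains to find the matching.

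Let $G$ have $n$ vertices and $p$ positive edges, and let $w$ be the total weight of its negative edges. Summing over the old vertices gives $6n=6p+2w$. As the flow is even, $w=3(n-p)$ is even, and hence so is $|V(H)|=n+p$.

We claim that if $X\subseteq V(H)$ has odd size, then the edges leaving $X$ have total weight at least 6. This total is even, since it is $6|X|$ minus twice the weight inside $X$. If both sides of the cut contain cycles, then the cut has at least five edges, because $H$ is a subdivision of $G$, and the claim follows. Otherwise, as both sides have odd size, we may assume that $X$ induces a forest. Let $X_1,X_2$ be its colour classes, with $|X_1|>|X_2|$. The edges at $X_1$ have weight $6|X_1|$, and the edges inside $X$ have weight at most $6|X_2|$, so the claim follows again.

Thus, for every $U\subseteq V(H)$, each odd component of $H-U$ sends weight at least 6 to $U$, which receives at most $6|U|$. Theorem \ref{tutte} gives the matching.
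\end{proof}

A \emph{list} is a nonempty sequence $L=(D_1,\dots,D_t)$ of disjoint subgraphs of $G$, each a cycle or a single vertex, in which every $D_i$ satisfies at least one of the following:
\begin{enumerate}[(a)]
\item $D_i$ is a negative cycle;
\item at least two edges join $D_i$ to $D_1\cup\dots\cup D_{i-1}$;
\item after some switching, $D_i$ is an all-positive cycle with two negative chords;
\item $i=1$ and $G$ is balanced.
\end{enumerate}
The list is \emph{even} if an even number of its members are negative cycles. We write $G-L$ for $G-(D_1\cup\dots\cup D_t)$. The next two lemmas are the signed form of Seymour's argument.

\begin{lemma}\label{flow}
If an even list covers $V(G)$, then $G$ has an even nowhere-zero $\Z_6$-flow.
\end{lemma}

\begin{proof}
We build a $\Z_3$-flow $g$ that is nonzero outside the cycles of the list, treating $D_t,\dots,D_1$ in turn. When we reach $D_i$, the edges that meet later members already have values. Give nonzero values to the chords of $D_i$ and to the edges from $D_i$ to earlier members. We must now choose values on $E(D_i)$ that cancel the boundary at every vertex of $D_i$.

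If $D_i$ is a negative cycle, this is always possible. Indeed, each value $a$ of a $\Z_3$-flow on $D_i$ satisfies $a=-a$, and so is zero. The linear map from values on $E(D_i)$ to boundaries on $V(D_i)$ is therefore injective, and hence bijective.

Otherwise, switch so that $D_i$ is all-positive. Then the boundaries on $V(D_i)$ can be cancelled provided that their sum $s$ is zero. In cases (b) and (c), each of the two named edges contributes $1$ or $-1$ to $s$, as we choose. Since $\pm1\pm1$ takes every value in $\Z_3$, we can make $s=0$. In case (d), switch so that $G$ is all-positive. Then the boundaries sum to zero over $V(G)$ and vanish outside $D_1$, so $s=0$.

Now regard $2g$ as a $\Z_6$-flow, and add 3 on every cycle of the list. The result is a nowhere-zero $\Z_6$-flow whose odd-valued edges are exactly the edges of these cycles. It is even because the list is even.
\end{proof}

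\begin{lemma}\label{extend}
Let $L$ be a list, and let $B$ be either a piece of $G-L$ or the empty graph. Then $L$ extends to a list $L'$ with $G-L'=B$.
\end{lemma}

\begin{proof}
If $G-L\ne B$, then some piece $Y\ne B$ of $G-L$ meets at most one bridge of $G-L$. By Observation \ref{3ec}, two edges join $Y$ to $L$. If $Y$ is a single vertex, append it to $L$. Otherwise $Y$ is 2-connected, and we append a cycle of $Y$ that meets both edges. The new member satisfies (b), and $B$ is still a piece or empty, so we may repeat.
\end{proof}

To control the parity of a list we use the following lemma. A \emph{root} of an induced subgraph $B$ of $G$ is a vertex of $B$ with a neighbour outside $B$.

\begin{lemma}\label{ear}
Let $B$ be a 2-connected induced subgraph of $G$, and let $N$ be a cycle of $B$. If some component of $B-N$ contains two roots of $B$, then so does some ear of $N$ in $B$.
\end{lemma}

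\begin{proof}
Choose a 2-connected graph $J$ with $N\subseteq J\subseteq B$, maximal such that some component $X$ of $B-J$ contains two roots $r,r'$. It is enough to find an ear of $J$ in $B$ through $r$ and $r'$, since its ends can be joined to $N$ by two disjoint, possibly trivial, paths in $J$.

Contract $J$ to a vertex $z$. Since $B$ is 2-connected and $X$ is connected, $X$ and $z$ together induce a 2-connected graph, which has a cycle $C$ through $r$ and $r'$. If $C$ contains $z$, then it gives the desired ear; the ends are distinct because $G$ is cubic. So assume that $C\subseteq X$.

Let $T$ consist of the vertices of $J$ and the vertices outside $B$. There are two disjoint paths from $C$ to $J$ in $B$. A cut that separates $C$ from $T$ also separates $C$ from $N$, and so has at least five edges. By Theorem \ref{menger}, there are five edge-disjoint $V(C)$--$T$ paths, at least two of which end in $J$. Since $G$ is cubic, no two of them share a vertex of $B$. A path that ends in $J$ does not start at a root, and a path that ends outside $B$ has a root as its second-last vertex.

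Suppose that exactly two of the paths end in $J$. Their first vertices divide $C$ into two arcs, and two of the other three paths start in the same arc. Enlarge $J$ by the ear formed from the opposite arc and the two paths to $J$. The two paths from the first arc still connect two roots in what remains of $B$, which contradicts the maximality of $J$.

Hence three of the paths end in $J$, and two of these start in the same component of $C-\{r,r'\}$. Joining these two by the arc of $C$ through $r$ and $r'$ gives the desired ear.
\end{proof}

\begin{lemma}\label{even}
If $G$ is flow-admissible, then it has an even list $L$ such that $G-L$ is balanced.
\end{lemma}

\begin{proof}
Let $\nu$ be the largest number of disjoint negative cycles in $G$. If $\nu=0$, take a single vertex as the list. If $\nu=2$, take two disjoint negative cycles.

\medskip

Suppose that $\nu=1$. Switch so that there are as few negative edges as possible. Then at least half of the edges of every cut are positive, so every cut has at least two positive edges. Hence the positive edges form a 2-connected spanning subgraph $G^+$, and the negative edges form a matching. If there were only one negative edge, then summing all boundaries would show that every $\Z$-flow is zero on it. So there are two negative edges $xx'$ and $yy'$.

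Take a cycle $C$ of $G^+$ through $x$ and $x'$, which divide it into two arcs. Say that a vertex \emph{reaches} an arc if some path of $G^+$ from that vertex, possibly trivial, first meets $C$ in that arc. For a path from $y$ or $y'$ the meeting point is interior to the arc, since $x$ and $x'$ have degree two in $G^+$. If $y$ and $y'$ reached the same arc, then some negative cycle through $yy'$ would avoid the negative cycle formed by $xx'$ and the other arc. So $y$ reaches only one arc, and $y'$ reaches only the other.

If $y\notin V(C)$, take two paths of $G^+$ from $y$ to $C$ that share only $y$, and use them to reroute its arc through $y$. Do the same for $y'$. The two detours are disjoint, since $y$ and $y'$ reach no common arc. We obtain an all-positive cycle with negative chords $xx'$ and $yy'$, and this cycle alone is an even list by (c). Its vertex set contains a negative cycle, so deleting it leaves a balanced graph.

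\medskip

Finally, suppose that $\nu\ge3$, and take three disjoint negative cycles. Call two of them \emph{linked} if they are joined by two disjoint paths that avoid the third. As $G$ is cubic and 3-edge-connected, each of the cycles has three disjoint paths to the union of the other two, and so is linked to one of them. Hence we may name the cycles $N_1,N_2,N_3$ so that $N_2$ is linked to both $N_1$ and $N_3$.

Since $N_2$ and $N_3$ are linked, they lie in the same piece $B$ of $G-N_1$. By Lemma \ref{extend}, the list $(N_1)$ extends to a list $L_0$ with $G-L_0=B$. The two paths from $N_2$ to $N_1$ first leave $B$ at two distinct roots, both in the component of $B-N_3$ that contains $N_2$. By Lemma \ref{ear}, some ear of $N_3$ in $B$ contains two roots.

Choose, within $B$, a negative cycle $N$ and an ear $P$ of $N$ containing two roots, with $P$ as long as possible. Let $D$ and $D'$ be the two cycles of $N\cup P$ that contain $P$. They have opposite signs, and by (b) either one may be appended to $L_0$. Moreover, $B-D$ and $B-D'$ have the same negative cycles. To see this, suppose that a negative cycle $N'$ of $B$ avoids $D$, say, but meets $D'$. Since $G$ is cubic, $N'$ has at least two vertices on $D'$. Prolonging both ends of $P$ along $D'$ until they first meet $N'$ then gives a longer ear of $N'$, a contradiction.

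Let $F$ be a maximal collection of disjoint negative cycles in $B-D$, and hence in $B-D'$. Both $(L_0,D,F)$ and $(L_0,D',F)$ are lists whose deletion leaves a balanced graph, and one of them is even.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Take the even list $L$ of Lemma \ref{even}, and extend it by Lemma \ref{extend} to a list that covers $V(G)$. No negative cycle is added, because $G-L$ is balanced, so the list remains even. Lemma \ref{flow} gives an even nowhere-zero $\Z_6$-flow, and Lemma \ref{convert} turns it into a nowhere-zero 6-flow.
\end{proof}

\end{document}
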